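# Point modules on a quantum ruled surface via the snake lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal B=T(\mathcal E)/(\mathcal Q)$ define a quantum ruled surface over $X$. By theorems of Nyman and Van den Bergh, its point modules are parameterized by $\mathbb P_{X\times X}(\mathcal E)$, and they are the modules with a resolution $0\to\mathcal O_q\otimes\mathcal B(-1)\to\mathcal O_p\otimes\mathcal B\to M\to0$. We prove both statements by a single induction, whose step is the snake lemma. The proof uses no prior representability theorem and no information about the size or local freeness of the graded pieces of $\mathcal B$. It works in arbitrary families and does not need $X$ to be smooth, reduced or one-dimensional.

## 1. The theorem

### The algebra

Let $k$ be an algebraically closed field and $X$ a separated $k$-scheme of finite type. All sheaves are quasi-coherent. A *coherent bimodule* is a coherent sheaf on $X\times X$ whose support is finite over each factor. We write $\otimes_{\mathcal O_X}$ as juxtaposition, so that
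$$A\mathcal F=\mathrm{pr}_{2*}(\mathrm{pr}_1^*A\otimes\mathcal F)$$
for a sheaf $A$ on $X$ and a bimodule $\mathcal F$. These tensor products are associative, right exact and compatible with direct sums [V1, §2].

Fix the following data.

* A coherent bimodule $\mathcal E$ such that $\mathrm{pr}_{1*}\mathcal E$ is locally free of rank two.
* A right dual of $\mathcal E$. This is a bimodule $\mathcal E^*$ with a map $\varepsilon:\mathcal E^*\mathcal E\to\mathcal O_\Delta$ which is the counit of an adjunction $\operatorname{Hom}(C\mathcal E,D)\cong\operatorname{Hom}(C,D\mathcal E^*)$.
* An invertible bimodule $\mathcal Q$, that is, a line bundle on the graph of an automorphism of $X$, with an inclusion $\iota:\mathcal Q\to\mathcal E\mathcal E$. We require $\mathcal Q$ to be *nondegenerate*, meaning that the following map is an isomorphism:
$$\theta=(\varepsilon\mathcal E)\circ(\mathcal E^*\iota):\ \mathcal E^*\mathcal Q\longrightarrow\mathcal E .$$

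Put $\mathcal B=T(\mathcal E)/(\mathcal Q)$. By definition, every quantum ruled surface in the sense of [N1, §3.3] comes from such data, with $X$ a smooth curve.

The functor $A\mapsto A\mathcal Q$ is an equivalence. The functor $A\mapsto A\mathcal E$ is exact, because $\mathcal E$ is flat over the first factor and its support is affine over the second.

### Families

Let $R$ be a commutative $k$-algebra and $U=\operatorname{Spec}R$. An *$R$-sheaf* is a sheaf on $U\times X$. Equivalently, it is a sheaf on $X$ with a $k$-linear action of $R$.

If $A$ is an $R$-sheaf, then so is $A\mathcal F$, with $R$ acting through $A$. As a sheaf on $U\times X$ it is
$$A\mathcal F=\mathrm{pr}_{13*}(\mathrm{pr}_{12}^*A\otimes\mathrm{pr}_{23}^*\mathcal F),\tag{1}$$
where the projections are those of $U\times X\times X$. This is the tensor product with the base-changed bimodule used in [N1].

An *$R$-point* is an $R$-sheaf isomorphic to $(1,p)_*L$, where $p:U\to X$ is a $k$-morphism and $L$ is an invertible $R$-module. For $R=k$ these are the sheaves $\mathcal O_p$ with $p$ a closed point.

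For $1\le n\le\infty$, let $\Gamma_n(R)$ be the set of isomorphism classes of $\mathbb N$-graded right $\mathcal B$-modules $M$ in $R$-sheaves such that:

* every multiplication map $\mu_i:M_i\mathcal E\to M_{i+1}$ is surjective;
* $M_i$ is an $R$-point for $0\le i\le n$, and $M_i=0$ for $i>n$;
* the invertible module underlying $M_0$ is free.

Thus $\Gamma_n$ is the functor of flat families of truncated point modules of length $n+1$. The elements of $\Gamma_\infty(k)$ are the *point modules*.

### Statement

Let $A,A'$ be $R$-points and let $f:A\mathcal E\to A'$ be a surjection of $R$-sheaves, with kernel $K$. The inclusion $K\subset A\mathcal E=A\mathcal B_1$ extends uniquely to a map of graded modules
$$j:K\mathcal B(-1)\longrightarrow A\mathcal B .$$
Define $M(f)=\operatorname{coker}j$.

**Theorem.**

**(a)** *The map $j$ is injective, and $M(f)_n$ is an $R$-point for every $n\ge0$.*

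**(b)** *For $1\le n\le\infty$, truncation $\Gamma_n\to\Gamma_1$ is an isomorphism, and these functors are represented by $\mathbb P_{X\times X}(\mathcal E)$. In particular, point modules are parameterized by the closed points of $\mathbb P_{X\times X}(\mathcal E)$.*

**(c)** *Let $M$ be a graded $\mathcal B$-module with multiplication $\rho:M_0\mathcal B\to M$, and let $\phi:\mathcal O_p\to M_0$ be an isomorphism, where $p\in X$ is closed. Then $M$ is a point module if and only if, for some closed $q\in X$, there is an exact sequence of graded modules*
$$0\longrightarrow\mathcal O_q\mathcal B(-1)\longrightarrow\mathcal O_p\mathcal B\xrightarrow{\ \rho\circ(\phi\mathcal B)\ }M\longrightarrow0.\tag{2}$$

In [N1], (2) is called an $\mathcal O_X$–$\mathcal B$-bimodule resolution. A left action imposes no further condition: let $\mathcal O_X$ act on all three terms through evaluation at $p$, and note that the maps are $k$-linear.

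## 2. Earlier proofs and what is new

Point functors were introduced by Artin, Tate and Van den Bergh [ATV], and extended to bimodule algebras by Nyman [N2].

**Nyman's proof.** The main results of [N1] are the following.

* Point modules are parameterized by a closed subscheme of $\mathbb P_{X\times X}(\mathcal E)$ containing every closed point (Proposition 4.4).
* Part (c) holds for $X=\mathbb P^1$ (Propositions 1.1 and 4.11).

Both are contained in the Theorem. The proof of the first uses the representability theorem and bimodule Segre embedding of [N2], a study of the fibres of $\Gamma_{n+1}\to\Gamma_n$, and Chevalley's finiteness theorem. The proof of the second quotes Van den Bergh's theorem that $\mathcal B_n$ is locally free of rank $n+1$ and that $\mathcal B$ has an exact Koszul-type complex. It then computes several intersections of subsheaves and a Hilbert series in $K_0(\mathbb P^1)$. We bypass these tools, including the results on general bimodule algebras in [N1, §2].

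**Van den Bergh's proof.** The strongest earlier results, and the simplest earlier proof I know, are in [V2]. They apply to smooth $X$ of any dimension. I use the numbering quoted in [N1]. The argument has three stages.

1. Part (b) is proved by extending a family one degree at a time (Proposition 5.3.1). This rests on the theory of iterated duals of $\mathcal E$, including their ranks and their compatibility with base change.
2. A comparison of truncated and untruncated point modules gives right exact "standard sequences" of the form (2) (§7.1).
3. A second induction, using length estimates, shows that the graded pieces of the algebra are locally free of the expected rank and that the standard sequences are left exact (Theorem 7.1.2).

This method is adapted to bimodules of rank $(4,1)$ in [TP].

**What is new.** The contribution here is the proof. We start from the cokernel $M(f)$, before knowing that it is a point module. The snake lemma shows that a single map $M_{n-1}\mathcal Q\to M_n\mathcal E$ controls both questions: its cokernel is $M_{n+1}$, and its kernel surjects onto $\ker j_{n+1}$. Locally on $U$, this map is a unimodular vector $R\to R^2$.

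The three stages therefore become one induction, and the length estimates and the local freeness theorem drop out. The dual $\mathcal E^*$ is used in one line, through its defining adjunction alone. We need neither its rank nor its behaviour under base change. Since the induction counts no lengths, it also gives the resolution (a) over every ring $R$, and for singular or nonreduced $X$.

**Borrowed ideas.** Producing the next component of a point module as the cokernel of an adjoint map, as in Lemma 2, is due to S. P. Smith [N1, Proposition 4.2] and Van den Bergh [V2]. For $R=k$, the presentation of $M(f)$ is Van den Bergh's standard sequence. Treating families as objects with an $R$-action follows Artin and Zhang [AZ].

## 3. Two lemmas

We say that an $R$-sheaf *lives on* a closed subscheme $Z\subset U\times X$ if it is killed by the ideal of $Z$. Its subsheaves and quotients then also live on $Z$. If $Z$ is affine, $H^0$ identifies such sheaves with $\mathcal O(Z)$-modules. On them, $H^0$ is therefore exact and faithful, and it commutes with reduction modulo ideals of $R$.

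**Lemma 1.** *Let $A=(1,p)_*L$ be an $R$-point, and let $\mathcal F$ be a coherent bimodule with $\mathrm{pr}_{1*}\mathcal F$ locally free of rank $r$. Then*
$$A\mathcal F=L\otimes_R(p\times1)^*\mathcal F.$$
*This sheaf lives on an affine closed subscheme, and $H^0(A\mathcal F)$ is a finitely generated projective $R$-module of rank $r$.*

*Proof.* The sheaf $\mathrm{pr}_{12}^*A$ is the direct image of $L\otimes_R\mathcal O_{U\times X}$ under the closed immersion $i(u,y)=(u,p(u),y)$. We have $\mathrm{pr}_{13}\circ i=\mathrm{id}$ and $\mathrm{pr}_{23}\circ i=p\times1$. So (1) and the projection formula give the displayed equality.

Let $W$ be the scheme-theoretic support of $\mathcal F$, which is finite over $X$ via $\mathrm{pr}_1$. Then $A\mathcal F$ lives on $U\times_XW$, which is finite over $U$ and hence affine. Direct image along an affine morphism commutes with base change, so $H^0(A\mathcal F)=L\otimes_R H^0(U,p^*\mathrm{pr}_{1*}\mathcal F)$. ∎

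For a map of sheaves $g:C\mathcal E\to D$, define
$$g^\flat:\ C\mathcal Q\xrightarrow{\ C\iota\ }C\mathcal E\mathcal E\xrightarrow{\ g\mathcal E\ }D\mathcal E .$$
For example, if $X=\operatorname{Spec}k$ and $\mathcal B=k[x,y]$, this turns a row $(a,b):R^2\to R$ into the column $(-b,a)^{\mathsf T}:R\to R^2$.

**Lemma 2.** *Let $A,A'$ be $R$-points and $f:A\mathcal E\to A'$ a surjection of $R$-sheaves. Then $f^\flat:A\mathcal Q\to A'\mathcal E$ is injective, and its cokernel is an $R$-point.*

*Proof.* We first show that $g\ne0$ implies $g^\flat\ne0$, for any map $g:C\mathcal E\to D$ of sheaves on $X$. By adjunction, $g=(D\varepsilon)\circ(h\mathcal E)$ for some nonzero $h:C\to D\mathcal E^*$. Hence
$$g^\flat=(D\varepsilon\mathcal E)\circ(h\mathcal E\mathcal E)\circ(C\iota)=(D\varepsilon\mathcal E)\circ(D\mathcal E^*\iota)\circ(h\mathcal Q)=(D\theta)\circ(h\mathcal Q).$$
This is nonzero, because $\theta$ is an isomorphism and $\mathcal Q$ is invertible.

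Let $\mathfrak m$ be a maximal ideal of $R$. Reduction modulo $\mathfrak m$ commutes with tensoring by a bimodule, and hence with $\flat$. The reduction of $f$ is nonzero, since it surjects onto $A'/\mathfrak mA'\neq0$. So the reduction of $f^\flat$ is nonzero.

By Lemma 1, $H^0(f^\flat)$ is thus a map from a projective module of rank one to a projective module of rank two, and it is nonzero modulo every $\mathfrak m$. Localized at $\mathfrak m$, it is a column $R_{\mathfrak m}\to R_{\mathfrak m}^2$ with a unit entry. It is therefore injective, and its cokernel $L$ is invertible.

It follows that $f^\flat$ is injective, and that $\operatorname{coker}f^\flat$ lives on an affine closed subscheme $Z$ and has global sections $L$. The action on $L$ is an $R$-algebra map
$$\mathcal O(Z)\longrightarrow\operatorname{End}_R(L)=R .$$
This map defines a section $(1,q):U\to Z\subset U\times X$, and $\operatorname{coker}f^\flat=(1,q)_*L$. ∎

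## 4. Proof of the Theorem

### Part (a)

The ideal $\mathcal I=(\mathcal Q)$ satisfies $\mathcal I_{n+1}=\mathcal I_n\mathcal E+\mathcal E^{\otimes(n-1)}\mathcal Q$ for $n\ge1$. Hence, with $\mathcal B_{-1}=0$, the sequence
$$\mathcal B_{n-1}\mathcal Q\longrightarrow\mathcal B_n\mathcal E\longrightarrow\mathcal B_{n+1}\longrightarrow0$$
is exact for all $n\ge0$. Put $F=A\mathcal B$ and $G=K\mathcal B(-1)$. Tensoring on the left with $A$ or $K$ shows that
$$N_{n-1}\mathcal Q\xrightarrow{\ \mu_{n-1}^\flat\ }N_n\mathcal E\xrightarrow{\ \mu_n\ }N_{n+1}\longrightarrow0\tag{3}$$
is exact for $N\in\{F,G\}$ and $n\ge1$.

Write $M=M(f)$. Its multiplication maps are surjective, since it is a quotient of $F$. We prove by induction that $j_n$ is injective and $M_n$ is an $R$-point. In degree $0$ we have $G_0=0$ and $M_0=A$. In degree $1$, the map $j_1$ is the inclusion of $K$, and $M_1\cong A'$.

Let $n\ge1$ and assume the claim in degrees $n-1$ and $n$. Consider the commutative diagram
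$$
\begin{array}{ccccccccc}
&&G_{n-1}\mathcal Q&\longrightarrow&F_{n-1}\mathcal Q&\longrightarrow&M_{n-1}\mathcal Q&\longrightarrow&0\\
&&\big\downarrow&&\big\downarrow&&\big\downarrow{\scriptstyle d}\\
0&\longrightarrow&G_n\mathcal E&\longrightarrow&F_n\mathcal E&\longrightarrow&M_n\mathcal E&\longrightarrow&0
\end{array}
$$
whose vertical arrows are the maps $\mu_{n-1}^\flat$ of the three modules. The top row is exact by right exactness. The bottom row is exact because $j_n$ is injective and tensoring with $\mathcal E$ is exact.

By (3), the first two vertical arrows have cokernels $G_{n+1}$ and $F_{n+1}$. The induced map between them is $j_{n+1}$, since $j$ is a module map. The snake lemma gives an exact sequence
$$\ker d\longrightarrow G_{n+1}\xrightarrow{\ j_{n+1}\ }F_{n+1}\longrightarrow\operatorname{coker}d\longrightarrow0 .$$
Apply Lemma 2 to the surjection $M_{n-1}\mathcal E\to M_n$. It says that $\ker d=0$ and that $\operatorname{coker}d$ is an $R$-point. So $j_{n+1}$ is injective, and $M_{n+1}\cong\operatorname{coker}d$ is an $R$-point. ∎

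### Part (b)

The relations of $\mathcal B$ have degree two. An element of $\Gamma_1(R)$ is therefore just the isomorphism class of a surjection $f:A\mathcal E\to A'$ with $A=(1,p)_*R$ and $A'=(1,q)_*L$.

By Lemma 1, $f$ is a surjection $(p\times1)^*\mathcal E\to(1,q)_*L$. Since $(1,q)$ is a closed immersion, this is the same as a surjection
$$(p,q)^*\mathcal E\longrightarrow L .$$
The scheme-theoretic supports of $A$ and $A'$ determine $p$ and $q$. An automorphism of $A$ is a unit of $R$, and can be absorbed into an automorphism of $L$. Thus $\Gamma_1(R)$ is, naturally in $R$, the set of morphisms $(p,q):U\to X\times X$ together with an invertible quotient of $(p,q)^*\mathcal E$. This is the functor of points of $\mathbb P_{X\times X}(\mathcal E)$ [EGA, 4.2.3].

Truncation $\Gamma_n(R)\to\Gamma_1(R)$ is natural in $R$. It is surjective by (a), because $f$ is the truncation of $M(f)/M(f)_{>n}$. Here $M(f)_{>\infty}$ means $0$.

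For injectivity, let $N\in\Gamma_n(R)$ have first multiplication map $f$. The surjection $N_0\mathcal B\to N$ kills $\ker f$ and all degrees above $n$, so it induces a surjection
$$M(f)/M(f)_{>n}\longrightarrow N.\tag{4}$$
By (a), in each degree $i\le n$ this is a surjection between $R$-points. On global sections it is a surjection between invertible $R$-modules, and hence an isomorphism. So (4) is an isomorphism, and $f$ determines $N$.

Finally, the closed points of $\mathbb P_{X\times X}(\mathcal E)$ are its $k$-rational points, since it is of finite type over the algebraically closed field $k$. ∎

### Part (c)

Identify $M_0$ with $\mathcal O_p$ by $\phi$, and let $f:\mathcal O_p\mathcal E\to M_1$ be multiplication. By Lemma 1, $\mathcal O_p\mathcal E$ has length two.

Suppose $M$ is a point module. Then $\ker f$ has length one, so $\ker f\cong\mathcal O_q$ for a closed point $q$. By (4) with $n=\infty$, the map $\rho$ induces an isomorphism $M(f)\cong M$. By (a), $j$ is injective. This gives (2).

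Conversely, suppose (2) is exact. Its degree one part is
$$0\longrightarrow\mathcal O_q\longrightarrow\mathcal O_p\mathcal E\xrightarrow{\ f\ }M_1\longrightarrow0 .$$
So $f$ is surjective, its kernel is $\mathcal O_q$, and $M_1$ has length one. A graded module map out of $\mathcal O_q\mathcal B(-1)$ is determined by its degree one part, so the first map in (2) is $j$. Hence $M\cong M(f)$, which is a point module by (a). ∎

**Remark.** The rank formula on which the earlier proofs of (2) depend is now a consequence. For every closed point $p$, the sheaf $\mathcal O_p\mathcal E$ has a simple quotient, so some point module begins with $\mathcal O_p$. By (2),
$$\operatorname{length}(\mathcal O_p\mathcal B_n)=1+\operatorname{length}(\mathcal O_q\mathcal B_{n-1}),$$
and by induction this length is $n+1$. If $X$ is reduced, it follows that $\mathrm{pr}_{1*}\mathcal B_n$ is locally free of rank $n+1$.

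## References

[ATV] M. Artin, J. Tate and M. Van den Bergh, *Some algebras associated to automorphisms of elliptic curves*, in The Grothendieck Festschrift, Vol. I, Birkhäuser, 1990, 33–85.

[AZ] M. Artin and J. J. Zhang, *Abstract Hilbert schemes*, Algebr. Represent. Theory 4 (2001), 305–394.

[EGA] A. Grothendieck, *Éléments de géométrie algébrique II*, Publ. Math. IHÉS 8 (1961).

[N1] A. Nyman, *The geometry of points on quantum projectivizations*, J. Algebra 246 (2001), 761–792; arXiv:0903.0352.

[N2] A. Nyman, *Points on quantum projectivizations*, Mem. Amer. Math. Soc. 167 (2004), no. 795; arXiv:math/0210085.

[TP] L. de Thanhoffer de Volcsey and D. Presotto, *Homological properties of a certain noncommutative Del Pezzo surface*, arXiv:1503.03992.

[V1] M. Van den Bergh, *A translation principle for the four-dimensional Sklyanin algebras*, J. Algebra 184 (1996), 435–490.

[V2] M. Van den Bergh, *Non-commutative $\mathbb P^1$-bundles over commutative schemes*, Trans. Amer. Math. Soc. 364 (2012), 6279–6313; arXiv:math/0102005. Section numbers differ between versions.
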